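# A short proof that signed Selmer groups have no proper submodule of finite index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponsinet proved that a signed Selmer group of Büyükboduk and Lei has no proper submodule of finite index, provided that both it and the complementary Selmer group of the Tate dual are cotorsion. We give a short proof that needs only the first hypothesis. A count of coranks shows that the $\Gamma$-coinvariants of the Selmer group are a quotient of a divisible group. The only global input is Tate's Euler characteristic formula and the end of the Poitou–Tate sequence, for one finite module over the base field.

## 1. Introduction

Let $p$ be an odd prime, $F$ a number field, and $F_\infty$ its cyclotomic $\mathbf Z_p$-extension. Fix a topological generator $\gamma$ of $\Gamma=\operatorname{Gal}(F_\infty/F)$. Put $t=\gamma-1$ and $\Lambda=\mathbf Z_p[[\Gamma]]=\mathbf Z_p[[t]]$. We write $N^\vee$ for the Pontryagin dual of $N$. A discrete $\Lambda$-module $N$ is *cotorsion* if $N^\vee$ is $\Lambda$-torsion.

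Let $\Sigma$ be a finite set of places of $F$ containing those above $p$ and $\infty$. Let $G=\operatorname{Gal}(F_\Sigma/F)$, where $F_\Sigma$ is the maximal extension unramified outside $\Sigma$. Let $T$ be a free $\mathbf Z_p$-module of finite rank with a continuous action of $G$, and put
$$A=\operatorname{Hom}(T,\mu_{p^\infty}),\qquad g=[F:\mathbf Q]\operatorname{rank}T=g_++g_- .$$
Here $g_\pm$ are the dimensions of the $\pm1$-eigenspaces of complex conjugation on $\operatorname{Ind}_F^{\mathbf Q}(T\otimes\mathbf Q_p)$. The module $A$ is called $M^*$ in [Po].

For suitable non-ordinary $T$, Büyükboduk and Lei [BL] define signed Selmer groups $\operatorname{Sel}_{\underline I}(A/F_\infty)$, indexed by tuples of finite sets $\underline I=(I_v)_{v\mid p}$. We recall the setting in §4.

**Theorem A.** *In the setting of [Po, §1], let $\sum_{v\mid p}|I_v|=g_-$. If $\operatorname{Sel}_{\underline I}(A/F_\infty)$ is cotorsion, then it has no proper $\Lambda$-submodule of finite index.*

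Ponsinet's main theorem [Po, Theorem 2.1] is this statement under the additional hypothesis that $\operatorname{Sel}_{\underline I^c}(T\otimes\mathbf Q_p/\mathbf Z_p\,/F_\infty)$ is also cotorsion.

We deduce Theorem A from a statement that does not involve signs. Let $\Sigma'\subset\Sigma$ be a set of finite places containing all those above $p$. Consider the localization map
$$\operatorname{loc}\colon H^1(F_\Sigma/F_\infty,A)\longrightarrow\bigoplus_{v\in\Sigma'}\bigoplus_{w\mid v}H^1(F_{\infty,w},A).$$
Let $L$ be a $\Lambda$-submodule of the target, and put $S=\operatorname{loc}^{-1}(L)$.

**Theorem B.** *Suppose that*

1. *$(T/pT)^G=0$;*
2. *$tL=L$ and $\operatorname{rank}_\Lambda L^\vee=g_-$;*
3. *$S$ is cotorsion.*

*Then $S/tS$ is divisible, and $S$ has no proper $\Lambda$-submodule of finite index.*

### Previous proofs

Greenberg proved the result for ordinary elliptic curves by twisting with powers of the cyclotomic character [Gr99, Proposition 4.14]. Kim [Ki] and Kitajima–Otsuki [KO] treated Kobayashi's plus and minus Selmer groups. Ponsinet follows Greenberg's method, and his proof uses:

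- the orthogonality of the signed conditions for $T$ and its Tate dual [LP], and its descent to finite layers;
- a control theorem for almost all twists;
- a generalized Cassels theorem, giving surjectivity of the global-to-local maps;
- the vanishing of $H^2(F_\Sigma/F_\infty,A)$, obtained from a corank formula and a cofreeness theorem;
- Greenberg's theorem that $H^1(F_\Sigma/F_\infty,A)$ then has no proper submodule of finite index.

The other standard route is to check the hypotheses of Greenberg's general criterion [Gr16, Proposition 4.1.1], as Kataoka [Ka] does for signed Selmer groups of elliptic curves. The check is short, but the criterion contains the difficulty, and its proof rests on [Gr06] and [Gr10]. Lei and Sujatha [LS] give more direct arguments for elliptic curves, under extra hypotheses such as $H^2(G,A)=0$.

### What is new

The contribution is the proof. The statement of Theorem B lies within the scope of Greenberg's general theory, and we claim no priority for it.

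The proofs above show that the obstructions to dividing a Selmer class by $t$ vanish, after a twist or under extra hypotheses. Our observation is that they need not vanish. They lie in a *divisible* group $E$ with the same corank as $S/tS$, and this already forces $S/tS$ to be divisible.

We therefore need no twist and none of the five items listed above. The dual Selmer group never appears, so its cotorsion hypothesis disappears. We also use no global duality over $\Lambda$ and no theory of perfect complexes.

Some ingredients are classical. Detecting finite submodules through $\Gamma$-invariants is [NSW, (5.3.19)]. Greenberg uses the divisibility of $H^2$ and compares the coranks of invariants and coinvariants in [Gr99, §4]. The mapping cone below is the usual complex of cochains with compact support, and the definition of $E$ is suggested by Nekovář's Selmer complexes [Ne].

## 2. Standard facts

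### Coranks

A $p$-primary abelian group $N$ is of *cofinite type* if $N[p]$ is finite. It is then the sum of a finite group and $(\mathbf Q_p/\mathbf Z_p)^{c(N)}$, where
$$c(N)=\dim N[p]-\dim N/pN .$$
Here and below, $\dim$ means dimension over $\mathbf F_p$. The corank $c$ is additive in exact sequences.

Let $N$ be a discrete $\Lambda$-module with $N[t]$ of cofinite type. Then $N^\vee$ is finitely generated by Nakayama's lemma, and
$$c(N[t])-c(N/tN)=\operatorname{rank}_\Lambda N^\vee. \tag{1}$$
To see (1), localize $N^\vee$ at $(t)$ and use that $\Lambda_{(t)}$ is a discrete valuation ring with residue field $\mathbf Q_p$.

### Cohomology of one finite module

Put $W=A[p]=\operatorname{Hom}(T/pT,\mu_p)$. Its global and local cohomology groups are finite. Write $\chi=\dim H^0-\dim H^1+\dim H^2$. We use two textbook results.

**Poitou–Tate** [Mi, I.4.10]. We have $H^3(G,W)=0$, and the following sequence is exact:
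$$H^2(G,W)\longrightarrow\bigoplus_{v\in\Sigma}H^2(F_v,W)\longrightarrow\big((T/pT)^G\big)^\vee .$$

**Euler characteristics** [Mi, I.2.8 and I.5.1]. For a finite place $v$, the number $\chi(F_v,W)$ is $-[F_v:\mathbf Q_p]\operatorname{rank}T$ if $v\mid p$, and $0$ otherwise. Globally,
$$\chi(G,W)=\sum_{v\mid\infty}\dim H^0(F_v,W)-g=g_--g .$$
For the last equality, note that a complex place contributes $\operatorname{rank}T$, and a real place contributes the rank of the $-1$-eigenspace of its complex conjugation on $T$.

### Cochains

For a discrete $G$-module $B$, let $C^i(B)$ be the continuous $i$-cochains of $G$. Put
$$C^i_\ell(B)=\bigoplus_{v\in\Sigma'}C^i(G_{F_v},B),\qquad C^i_c(B)=C^i(B)\oplus C^{i-1}_\ell(B),$$
and give $C_c^\bullet(B)$ the differential $d(a,b)=(da,\ \operatorname{loc}a-db)$. All three complexes are exact functors of $B$. Their cohomology groups fit into an exact sequence
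$$\cdots\to H^i_c(B)\to H^i(B)\xrightarrow{\operatorname{loc}}H^i_\ell(B)\xrightarrow{\ \partial\ }H^{i+1}_c(B)\to\cdots, \tag{2}$$
where $\partial[b]=[(0,b)]$. Since $\Sigma'$ is nonempty, $H^0_c(B)=0$.

Let $\mathcal A$ be the group of continuous maps $f\colon\Gamma\to A$. It has commuting actions of $G$ and $\Lambda$, given by $(\sigma f)(x)=\sigma f(\sigma^{-1}x)$ for $\sigma\in G$ and $(tf)(x)=f(x\gamma)-f(x)$. Its dual is free over $\Lambda$, so there is an exact sequence of $G$-modules
$$0\to A\to\mathcal A\xrightarrow{\ t\ }\mathcal A\to0 . \tag{3}$$
Shapiro's lemma gives $\Lambda$-linear identifications, compatible with localization,
$$H^i(\mathcal A)=H^i(F_\Sigma/F_\infty,A),\qquad H^i_\ell(\mathcal A)=\bigoplus_{v\in\Sigma'}\bigoplus_{w\mid v}H^i(F_{\infty,w},A).$$
Thus $S\subset H^1(\mathcal A)$ and $L\subset H^1_\ell(\mathcal A)$. Each finite place of $F$ has only finitely many places of $F_\infty$ above it. Hence $H^0(\mathcal A)$ and $H^0_\ell(\mathcal A)$ are of cofinite type.

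## 3. Proof of Theorem B

Let $S_0\subset H^1(A)$ and $L_0\subset H^1_\ell(A)$ be the inverse images of $S$ and $L$ under the maps induced by $A\subset\mathcal A$. Then $S_0=\operatorname{loc}^{-1}(L_0)$. Define
$$E=H^2_c(A)/\partial L_0 .$$
The groups $H^i(A)$, $H^i_\ell(A)$ and $H^i_c(A)$ are of cofinite type, because the corresponding groups for $W$ are finite and map onto their $p$-torsion. Hence $S_0$, $L_0$ and $E$ are of cofinite type.

### Step 1. The group $E$ is divisible.

By Poitou–Tate and hypothesis 1, the map $H^2(W)\to H^2_\ell(W)$ is onto, and $H^3(W)=0$. So (2) gives $H^3_c(W)=0$. With the Euler characteristic formulas, it also gives
$$\dim H^2_c(W)-\dim H^1_c(W)=\chi(G,W)-\sum_{v\in\Sigma'}\chi(F_v,W)=g_- .$$
The sequence $0\to W\to A\xrightarrow{p}A\to0$ now yields the exact sequence
$$0\to H^1_c(W)\to H^1_c(A)\xrightarrow{p}H^1_c(A)\to H^2_c(W)\to H^2_c(A)\xrightarrow{p}H^2_c(A)\to0 .$$
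Therefore $H^2_c(A)$ and its quotient $E$ are divisible, and
$$c(H^2_c(A))-c(H^1_c(A))=g_- . \tag{4}$$

### Step 2. We have $c(E)=c(S/tS)$.

From (3) we get the exact sequence
$$0\to H^0(A)\to H^0(\mathcal A)\xrightarrow{t}H^0(\mathcal A)\to S_0\to S[t]\to0 ,$$
and its local analogue, which ends in $L_0\to L[t]\to0$. Hence
$$c(S[t])=c(S_0)-c(H^0(A)),\qquad c(L[t])=c(L_0)-c(H^0_\ell(A)). \tag{5}$$
From (2) we get the exact sequence
$$0\to H^0(A)\to H^0_\ell(A)\to H^1_c(A)\to S_0\to L_0\xrightarrow{\partial}H^2_c(A)\to E\to0 .$$
Taking the alternating sum of coranks and using (4) and (5), we find
$$c(E)=g_-+c(S[t])-c(L[t]).$$
By (1), hypothesis 2 gives $c(L[t])=g_-$, and hypothesis 3 gives $c(S[t])=c(S/tS)$. This proves the claim.

### Step 3. The group $S/tS$ is a quotient of a subgroup of $E$.

Let $Z\subset C^1_\ell(\mathcal A)$ be the group of cocycles whose class lies in $L$. By (3), $t$ is surjective on $\mathcal A$-valued cochains, hence on coboundaries. It is also surjective on $L$, so $tZ=Z$.

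Let $Y$ be the group of pairs $(y,z)\in C^1(\mathcal A)\times Z$ satisfying
$$t\,dy=0,\qquad t(\operatorname{loc}y-z)=0 .$$
For such a pair, $ty$ is a cocycle with localization $tz\in Z$, so its class lies in $S$. Also $(dy,\ \operatorname{loc}y-z)$ has values in $\mathcal A[t]=A$, and it is a cocycle in $C^2_c(A)$ because $dz=0$. We thus have homomorphisms
$$\begin{aligned}
\alpha&\colon Y\to S/tS,& (y,z)&\mapsto[ty],\\
\beta&\colon Y\to E,& (y,z)&\mapsto[(dy,\ \operatorname{loc}y-z)].
\end{aligned}$$

The map $\alpha$ is onto. Indeed, given a cocycle $s$ with class in $S$, choose $y\in C^1(\mathcal A)$ with $ty=s$ and $z\in Z$ with $tz=\operatorname{loc}s$. Then $(y,z)\in Y$.

Suppose that $\beta(y,z)=0$. By the definition of $E$, there are $A$-valued cochains $a,b$ and an $A$-valued cocycle $z_0\in Z$ with
$$(dy,\ \operatorname{loc}y-z)=(da,\ \operatorname{loc}a-db+z_0).$$
Then $y-a$ is a cocycle, and $\operatorname{loc}(y-a)=z+z_0-db$ lies in $Z$. So $[y-a]\in S$. Since $ta=0$, we have $[ty]=t[y-a]\in tS$.

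Thus $\ker\beta\subset\ker\alpha$, and $S/tS$ is a quotient of $\beta(Y)$.

### Conclusion

Steps 2 and 3 give $c(\beta(Y))\ge c(S/tS)=c(E)$, so $E/\beta(Y)$ is finite. It is divisible by Step 1, so it is zero. Hence $S/tS$ is a quotient of $E$ and is divisible. In particular,
$$S=pS+tS .$$
Every finite quotient $\Lambda$-module $Q$ of $S$ therefore satisfies $Q=(p,t)Q$, and is zero by Nakayama's lemma. ∎

## 4. Proof of Theorem A

### The setting

In [Po, §1], $F$ is unramified at $p$, and $T$ is a lattice in the $p$-adic realization of a motive. At each $v\mid p$ the representation is crystalline with Hodge–Tate weights in $\{0,1\}$. It is also subject to conditions on its Hodge filtration and Frobenius slopes, and it satisfies
$$H^0(F_v,T/pT)=H^2(F_v,T/pT)=0. \tag{Tors}$$

Each $v\mid p$ is totally ramified in $F(\mu_{p^\infty})$. Write $\operatorname{Gal}(F(\mu_{p^\infty})/F)=\Delta\times\Gamma$, where $|\Delta|=p-1$. Put
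$$g_v=[F_v:\mathbf Q_p]\operatorname{rank}T,\qquad H^1_{\rm Iw}(F_v,T)=\varprojlim_n H^1(F_v(\mu_{p^n}),T).$$
The $\Lambda$-module $\mathbf H_v=H^1_{\rm Iw}(F_v,T)^\Delta$ has rank $g_v$ [PR, Proposition A.2.3]. Local Tate duality identifies it with $H^1(F_{\infty,v},A)^\vee$.

After a choice of basis of the Dieudonné module, Büyükboduk and Lei construct a $\Lambda[\Delta]$-linear Coleman map
$$\operatorname{Col}_v\colon H^1_{\rm Iw}(F_v,T)\to\Lambda[\Delta]^{g_v}$$
through which Perrin-Riou's regulator $\mathcal L_v$ factors [BL, Theorem 1.1]. Taking $\Delta$-invariants gives a map $\mathbf H_v\to\Lambda^{g_v}$. For $I_v\subset\{1,\dots,g_v\}$, let
$$\operatorname{Col}_{I_v}\colon\mathbf H_v\to\Lambda^{I_v}$$
be its projection to the coordinates in $I_v$. The signed local condition $L_v\subset H^1(F_{\infty,v},A)$ is the annihilator of $\ker\operatorname{Col}_{I_v}$. (In [Po] one takes the annihilator first and then $\Delta$-invariants. The result is the same, since $p\nmid|\Delta|$.)

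The group $\operatorname{Sel}_{\underline I}(A/F_\infty)$ consists of the classes in $H^1(F_\Sigma/F_\infty,A)$ that localize into $L_v$ for each $v\mid p$, and into a specified subgroup of the unramified classes at every other place above $\Sigma$.

### Checking the hypotheses of Theorem B

The archimedean places impose no condition, because $p$ is odd. For a finite place $w$ above $v\nmid p$, the field $F_{\infty,w}$ is the unramified $\mathbf Z_p$-extension of $F_v$. So $\operatorname{Gal}(F_v^{\rm unr}/F_{\infty,w})$ has profinite order prime to $p$, and every unramified class in $H^1(F_{\infty,w},A)$ is zero.

Hence $\operatorname{Sel}_{\underline I}(A/F_\infty)=S$, where $\Sigma'$ is the set of all finite places in $\Sigma$ and $L=\bigoplus_{v\mid p}L_v$. Hypothesis 1 follows from (Tors), and hypothesis 3 is assumed.

For hypothesis 2, the definition of $L_v$ gives
$$L_v^\vee\cong\operatorname{Col}_{I_v}(\mathbf H_v)\subset\Lambda^{I_v}.$$
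This module is torsion-free, so $tL_v=L_v$.

To compute its rank, recall the definition of the regulator [LLZ, §3.1]. One identifies $H^1_{\rm Iw}(F_v,T)$ with $\mathbf D(T)^{\psi=1}$, where $\mathbf D(T)$ is Fontaine's $(\varphi,\Gamma)$-module. Then $\mathcal L_v$ is $1-\varphi$ followed by the inverse Mellin transform, which is injective. Consequently
$$\ker\operatorname{Col}_v\subset\ker\mathcal L_v\cong\mathbf D(T)^{\varphi=1}=H^0(F_v(\mu_{p^\infty}),T).$$
The last group is finitely generated over $\mathbf Z_p$, so it is $\Lambda$-torsion. Since $\mathbf H_v$ has rank $g_v$, the map $\mathbf H_v\to\Lambda^{g_v}$ has torsion cokernel, and so does its projection $\operatorname{Col}_{I_v}$. Therefore
$$\operatorname{rank}_\Lambda L^\vee=\sum_{v\mid p}|I_v|=g_- .$$
Theorem B applies, and Theorem A follows. ∎

**Remark.** The same proof covers the non-primitive Selmer groups used for congruences in [Po, §3], in which the conditions at a set $\Sigma_0\subset\Sigma$ of finite places prime to $p$ are dropped. The local cohomology groups over $F_\infty$ at those places are cotorsion [Gr89, Proposition 2]. So the non-primitive group is cotorsion whenever $\operatorname{Sel}_{\underline I}(A/F_\infty)$ is, and Theorem B applies with $\Sigma_0$ removed from $\Sigma'$.
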